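\documentclass[reqno,11pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand\C{\mathbb{C}}
\newcommand{\G}{{\mathcal{G}}}
\newcommand{\HH}{{\mathcal{H}}}
\newcommand{\V}{{\mathcal{V}}}
\newcommand{\Gu}{{\mathcal{G}^{(0)}}}
\newcommand{\Gxx}{\mathcal{G}^x_x}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\supp{\operatorname{supp}}
\newcommand\eps{\varepsilon}

\begin{document}

\title{A short proof of the norm formula for isotropy group algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Using induced representations, Christensen and Neshveyev defined a possibly exotic C$^*$-norm on the group algebra of each isotropy group of an \'etale groupoid. They proved that it is both a quotient of the reduced norm of the groupoid and a limit of norms of compressions. We give a short proof of this theorem, in its full generality, by exhibiting one representation of the isotropy group that computes the norm. We also give short proofs of their two criteria for the norm to be the reduced one when the groupoid is graded.
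\end{abstract}

\maketitle

\section*{Introduction}

A unitary representation of an isotropy group $\Gxx$ of a locally compact \'etale groupoid $\G$ can be induced to a representation of $C_c(\G)$, which may or may not extend to $C^*_r(\G)$. In their study of KMS states, Christensen and Neshveyev~\cite{CN1} used the representations for which it does extend to define a C$^*$-norm $\|\cdot\|_e$ on $\C\Gxx$. Examples going back to Higson, Lafforgue and Skandalis~\cite{HLS} show that this norm can lie strictly between the reduced and the maximal one. It has since been applied to the ideal structure~\cite{CN2} and to simplicity~\cite{B} of groupoid C$^*$-algebras.

The basic result about this norm is \cite[Theorem~2.4]{CN1}. It says that $\|h\|_e$ is the infimum of the reduced norms of the extensions of $h$ to $\G$, and that the infimum is approached by cutting any one extension down to small neighbourhoods of $x$. The original proof has four steps. First, the cut-downs of a function vanishing on $\Gxx$ are shown to tend to zero in norm. Second, the norms of the cut-downs of an arbitrary function are shown to converge to the infimum. Third, the C$^*$-axioms are verified for the infimum with the help of multiplicative domains. Finally, the resulting C$^*$-norm is compared with $\|\cdot\|_e$ through states and their GNS-representations. The same steps are followed in \cite[Theorem~1.8]{CN2} for other completions of $C_c(\G)$, and we are not aware of a different proof.

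We replace these steps by one inequality. Modulo nets tending to zero, the cut-off functions form a single contraction $Q$, and $C_c(\Gu)$ acts on the range of $Q$ by evaluation at $x$. In any representation of $C_c(\G)$, the vectors with this property carry a representation $\rho$ of $\Gxx$ such that $\Ind\rho$ is a subrepresentation of the given one. Since $Q$ is dominated by the projection onto these vectors, the norms of the cut-downs are asymptotically at most $\|\rho(h)\|\le\|h\|_e$. The opposite bound is immediate. The existence of the limit and the C$^*$-property of the infimum then need no separate proof.

The theorems below are all due to Christensen and Neshveyev, and our contribution is the route to them. The ingredients also have precedents. The construction of $\rho$ is a Hilbert space version of Steinberg's restriction functor for ample groupoid algebras~\cite{S}, and an elementary case of Mackey's imprimitivity argument. A related fact about states is \cite[Proposition~1.11]{CN2}, where it is deduced from the norm formula. Compressions by functions concentrating at a point are also used by Exel and Pitts~\cite{EP} for general inclusions of C$^*$-algebras. Passing to bounded nets modulo null nets is a standard device.

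\smallskip

There are three sections. Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:norm} proves the norm formula from the definitions. Section~\ref{sec:graded}, which is not needed for the main theorem, treats the two results of~\cite{CN1} on graded groupoids. Nowhere do we assume that $\G$ is Hausdorff or second countable.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\G$ is a locally compact \'etale groupoid: a topological groupoid whose unit space $\Gu$ is locally compact and Hausdorff and whose range and source maps $r,s$ are local homeomorphisms. We write $\G_y=s^{-1}(y)$ and $\G^y=r^{-1}(y)$. We fix $x\in\Gu$ and put $\Gxx=\G_x\cap\G^x$. A \emph{bisection} is an open set on which $r$ and $s$ are injective.

Functions in $C_c(U)$, for a bisection $U$, are extended by zero to $\G$, and $C_c(\G)$ is the linear span of all of them. By a partition of unity, one gets the same space from all open Hausdorff sets $U$, see~\cite{KS}. It is a $*$-algebra with the operations
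$$
(f_1*f_2)(g)=\sum_{k\in\G^{r(g)}}f_1(k)f_2(k^{-1}g),\qquad f^*(g)=\overline{f(g^{-1})}.
$$
The reduced norm is $\|f\|_r=\|\lambda_\G(f)\|$, where $\lambda_\G$ is the representation on $\ell^2(\G)=\bigoplus_{y}\ell^2(\G_y)$ given by
$$
\lambda_\G(f)\delta_g=\sum_{k\in\G_{r(g)}}f(k)\delta_{kg}.
$$
A function $q\in C_c(\Gu)$ acts as multiplication by $q\circ r$, so $\|q\|_r=\|q\|_\infty$.

By a \emph{bump at $g\in\G_x$} we mean a function $a\in C_c(U)$, for some bisection $U\ni g$, with $a(g)=1$. Its restriction to $\G_x$ is $\delta_g$. In particular, the restriction map
$$
\eta_x\colon C_c(\G)\to\C\Gxx,\qquad \eta_x(f)=f|_{\Gxx},
$$
is surjective.

\smallskip

Let $\rho$ be a unitary representation of $\Gxx$ on $K$. The induced representation acts on the Hilbert space $L$ of functions $F\colon\G_x\to K$ such that $F(gt)=\rho(t)^{-1}F(g)$ for $t\in\Gxx$ and $\|F\|^2=\sum_{g\in\G_x/\Gxx}\|F(g)\|^2$ is finite, by
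$$
\big((\Ind\rho)(f)F\big)(g)=\sum_{k\in\G^{r(g)}}f(k)F(k^{-1}g).
$$
Write $[g,\xi]$ for the element of $L$ that is supported on $g\Gxx$ and has value $\xi$ at $g$. Then $[gt,\xi]=[g,\rho(t)\xi]$ for $t\in\Gxx$. The space $L$ is the orthogonal sum of the copies $[g,K]$ of $K$, one for each coset $g\Gxx$, that is, for each value of $r(g)$. In this notation
\begin{equation}\label{eq:ind}
(\Ind\rho)(f)[g,\xi]=\sum_{k\in\G_{r(g)}}f(k)[kg,\xi].
\end{equation}
Taking $g=x$, we get
\begin{equation}\label{eq:corner}
\big((\Ind\rho)(f)[x,\xi],[x,\zeta]\big)=\big(\rho(\eta_x(f))\xi,\zeta\big)\qquad(\xi,\zeta\in K).
\end{equation}

\section{The norm on the group algebras of isotropy groups}\label{sec:norm}

\begin{defn}[{\cite[Definition~2.1]{CN1}}]
For $h\in\C\Gxx$, put $\|h\|_e=\sup_\rho\|\rho(h)\|$, where $\rho$ runs over the unitary representations of $\Gxx$ such that $\|(\Ind\rho)(f)\|\le\|f\|_r$ for all $f\in C_c(\G)$.
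\end{defn}

The regular representation is among these, because $[g,\delta_t]\mapsto\delta_{gt}$ identifies its induced representation with the restriction of $\lambda_\G$ to $\ell^2(\G_x)$. So $\|\cdot\|_e$ is a C$^*$-norm and $\|h\|_e\ge\|h\|_r$.

Let $\V$ be any neighbourhood base at $x$ in $\Gu$, directed by reverse inclusion. Let $q_V\in C_c(\Gu)$, $V\in\V$, be any functions with $0\le q_V\le1$, $q_V(x)=1$ and $\supp q_V\subset V$.

\begin{thm}[{\cite[Theorem~2.4]{CN1}}]\label{thm:main}
If $h\in\C\Gxx$ and $f\in C_c(\G)$ satisfy $\eta_x(f)=h$, then
$$
\|h\|_e=\inf\{\|f'\|_r: f'\in C_c(\G),\ \eta_x(f')=h\}=\lim_{V\in\V}\|q_V*f*q_V\|_r.
$$
\end{thm}

The proof rests on the following lemma.

\begin{lemma}\label{lem:res}
Let $\pi\colon C_c(\G)\to B(H)$ be a $*$-representation, and let $P$ be the projection onto
$$
K=\{\xi\in H:\pi(q)\xi=q(x)\xi\ \text{ for all }\ q\in C_c(\Gu)\}.
$$
Then $\rho(t)=\pi(a)|_K$, where $a$ is any bump at $t$, defines a unitary representation of $\Gxx$ on $K$. The representation $\Ind\rho$ embeds into $\pi$, and $P\pi(f)|_K=\rho(\eta_x(f))$ for all $f\in C_c(\G)$.
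\end{lemma}

\begin{proof}
If $a\in C_c(U)$ for a bisection $U$, then $a^**a\in C_c(\Gu)$. Hence, for $\xi\in K$,
$$
\|\pi(a)\xi\|^2=(a^**a)(x)\|\xi\|^2=\sum_{g\in\G_x}|a(g)|^2\|\xi\|^2.
$$
So $\pi(a)|_K$ is zero if $a$ vanishes on $\G_x$, and it is an isometry $T_g\colon K\to H$ if $a$ is a bump at $g\in\G_x$. This isometry depends only on $g$. Indeed, if $a'\in C_c(U')$ is a second bump at $g$, take $q\in C_c(s(U\cap U'))$ with $q(x)=1$. Then $(a-a')*q$ lies in $C_c(U\cap U')$ and vanishes on $\G_x$, whence $\pi(a-a')\xi=\pi((a-a')*q)\xi=0$.

A function in $C_c(U)$ either vanishes on $\G_x$ or is a multiple of a bump. By linearity, therefore, $\pi(f)|_K=\sum_{l\in\G_x}f(l)T_l$ for all $f\in C_c(\G)$. If $a$ is a bump at $g$, then $(f*a)(l)=f(lg^{-1})$ for $l\in\G_x$, so the same formula applied to $f*a$ gives
\begin{equation}\label{eq:T}
\pi(f)T_g=\sum_{k\in\G_{r(g)}}f(k)T_{kg}.
\end{equation}

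For $q\in C_c(\Gu)$ this reads $\pi(q)T_g=q(r(g))T_g$. Thus $T_gK\perp T_{g'}K$ if $r(g)\ne r(g')$, and $T_tK\subset K$ if $t\in\Gxx$. Applying~\eqref{eq:T} to $T_t$ and a bump $f$ at $g$, we get $T_gT_t=T_{gt}$. As $T_x$ is the identity on $K$, it follows that $\rho(t)=T_t$ is a unitary representation of $\Gxx$, and that $[g,\xi]\mapsto T_g\xi$ defines an isometry $L\to H$. By~\eqref{eq:ind} and~\eqref{eq:T} this isometry intertwines $\Ind\rho$ with $\pi$. It sends $[x,\xi]$ to $\xi$, so the last assertion is~\eqref{eq:corner}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By~\eqref{eq:corner} we have $\|\eta_x(f')\|_e\le\|f'\|_r$ for all $f'\in C_c(\G)$. Since $\eta_x(q_V*f*q_V)=h$, this gives
\begin{equation}\label{eq:lower}
\|h\|_e\le\inf\{\|f'\|_r:\eta_x(f')=h\}\le\liminf_V\|q_V*f*q_V\|_r.
\end{equation}

Let $B$ be the C$^*$-algebra of bounded nets $(S_V)_{V\in\V}$ in $B(\ell^2(\G))$ modulo the nets tending to zero in norm. The class of $(S_V)_V$ has norm $\limsup_V\|S_V\|$. Represent $B$ faithfully and unitally on a Hilbert space $H$. Let $\pi$ be $\lambda_\G$ followed by the embedding of $B(\ell^2(\G))$ into $B$ as constant nets, and take $K$, $P$ and $\rho$ from Lemma~\ref{lem:res}. As $\Ind\rho$ embeds into $\pi$, it is bounded by the reduced norm, so $\|\rho(h)\|\le\|h\|_e$.

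The class $Q\in B$ of $(\lambda_\G(q_V))_V$ is a self-adjoint contraction. For $q\in C_c(\Gu)$, continuity at $x$ gives $\|(q-q(x))q_V\|_\infty\to0$, that is, $\pi(q)Q=q(x)Q$. Hence $QH\subset K$, so $Q=PQ=QP$ and
\begin{equation}\label{eq:upper}
\limsup_V\|q_V*f*q_V\|_r=\|Q\pi(f)Q\|\le\|P\pi(f)P\|=\|\rho(h)\|\le\|h\|_e.
\end{equation}
Together, \eqref{eq:lower} and~\eqref{eq:upper} prove the theorem.
\end{proof}

\begin{remark}
The proof used only one property of the reduced norm, namely that it equals the supremum norm on $C_c(\Gu)$. This holds for every C$^*$-norm on $C_c(\G)$ dominating the reduced one, see \cite[Section~1.1]{CN2}. Replacing $\lambda_\G$ by a faithful representation of the corresponding completion, we obtain the more general \cite[Theorem~1.8]{CN2} with no further change.
\hfill$\diamondsuit$
\end{remark}

\section{Graded groupoids}\label{sec:graded}

In this section $\Phi\colon\G\to\Gamma$ is a continuous homomorphism into a discrete group. The regular representation of a group $G$ is denoted by $\lambda_G$.

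\begin{thm}[{\cite[Theorem~4.5]{CN1}}]\label{thm:exact}
If $N=\Gxx\cap\ker\Phi$ is amenable and $\Lambda=\Phi(\Gxx)$ is exact, then $\|h\|_e=\|h\|_r$ for all $h\in\C\Gxx$.
\end{thm}

The proof in~\cite{CN1} constructs a coaction, extends the norm formula to tensor products, and identifies the resulting tensor norm. We observe instead that the representation $\rho$ found above is part of a covariant pair for $\ell^\infty(\Lambda)$. The final weak containment argument is the same as in~\cite{CN1}.

Let $\Lambda$ act on $\ell^\infty(\Lambda)$ by $(\gamma\cdot b)(u)=b(\gamma^{-1}u)$. We use the standard characterization of exactness as amenability of this action, see~\cite{O} or \cite[Theorem~5.1.7]{BO}. Explicitly, for every finite set $E\subset\Lambda$ and $\eps>0$ there are nonnegative functions $b_u\in\ell^\infty(\Lambda)$, $u\in\Lambda$, all but finitely many of them zero, such that
\begin{equation}\label{eq:amen}
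\sum_u b_u^2=1\qquad\text{and}\qquad\sum_u(\gamma\cdot b_u-b_{\gamma u})^2\le\eps^2\quad\text{for}\quad\gamma\in E.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Keep $B$, $\pi$, $K$ and $\rho$ from the proof of Theorem~\ref{thm:main}. By~\eqref{eq:lower} and~\eqref{eq:upper} we have $\|h\|_e=\|\rho(h)\|$.

Using coset representatives, choose a map $p\colon\Gamma\to\Lambda$ that commutes with left translations by $\Lambda$. For $b\in\ell^\infty(\Lambda)$, let $M(b)\in B$ be the class of the constant net given by multiplication by $b\circ p\circ\Phi$ on $\ell^2(\G)$. The unital $*$-homomorphism $M$ commutes with $\pi(C_c(\Gu))$, so it leaves $K$ invariant. For $t\in\Gxx$, take a bump $a$ at $t$ on a bisection where $\Phi$ is constant. Evaluating on the vectors $\delta_g$, we see that $\pi(a)M(b)=M(\Phi(t)\cdot b)\pi(a)$. Hence
$$
\rho(t)M(b)=M(\Phi(t)\cdot b)\rho(t)\quad\text{on}\quad K.
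$$

Take $b_u$ as in~\eqref{eq:amen} for $E=\Phi(\supp h)$, and define an isometry $J\colon K\to K\otimes\ell^2(\Lambda)$ by $J\xi=\sum_uM(b_u)\xi\otimes\delta_u$. Put $\sigma=\lambda_\Lambda\circ\Phi|_{\Gxx}$. For $t\in\supp h$ and $\gamma=\Phi(t)$, the vector
$$
(\rho\otimes\sigma)(t)J\xi-J\rho(t)\xi=\sum_uM(\gamma\cdot b_u-b_{\gamma u})\rho(t)\xi\otimes\delta_{\gamma u}
$$
has norm at most $\eps\|\xi\|$. Therefore $\|\rho(h)\|\le\|(\rho\otimes\sigma)(h)\|+\eps\sum_t|h(t)|$, and as $\eps$ is arbitrary, $\|\rho(h)\|\le\|(\rho\otimes\sigma)(h)\|$.

Now $\sigma$ is the quasi-regular representation on $\ell^2(\Gxx/N)$, which is weakly contained in $\lambda_{\Gxx}$ because $N$ is amenable. So $\rho\otimes\sigma$ is weakly contained in $\rho\otimes\lambda_{\Gxx}$, a multiple of $\lambda_{\Gxx}$ by Fell's absorption principle (see \cite[Appendices~E--G]{BHV} for these facts). Thus $\|h\|_e\le\|h\|_r$.
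\end{proof}

The second criterion covers the groupoids of partial actions. Here we only condense the argument of~\cite{CN1}, by treating all cosets at once and replacing the computation of matrix coefficients by an intertwining relation.

\begin{thm}[{\cite[Theorem~4.11]{CN1}}]
Let $\Phi$ be injective on $\Gxx$. Suppose that each $t\in\Gxx$ lies in a bisection $U_t$ on which $\Phi$ is constant, in such a way that $U_x=\Gu$, $U_{t^{-1}}=U_t^{-1}$, and $U_{t_1}\cdots U_{t_n}\subset\Gu$ whenever $t_1\cdots t_n=x$. Then $\|h\|_e=\|h\|_r$ for all $h\in\C\Gxx$.
\end{thm}

\begin{proof}
The union $\HH$ of all products $U_{t_1}\cdots U_{t_n}$ is a subgroupoid, and the assumptions give $\HH\cap\ker\Phi=\Gu$. Hence $g\mapsto(\Phi(g),\HH g)$ is injective on $\G$, so $J\delta_g=\delta_{\Phi(g)}\otimes\delta_{\HH g}$ defines an isometry $J\colon\ell^2(\G)\to\ell^2(\Gamma)\otimes\ell^2(\HH\backslash\G)$.

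Choose $q\in C_c(\Gu)$ with $0\le q\le1$, $q(x)=1$ and $\supp q\subset s(U_t)$ for all $t\in\supp h$. For such $t$, the function $a_t=q\circ s|_{U_t}$ is a bump at $t$. If $k\in U_t$ and $s(k)=r(g)$, then $\Phi(kg)=\Phi(t)\Phi(g)$ and $\HH kg=\HH g$. It follows that
$$
J\lambda_\G(a_t)=\big(\lambda_\Gamma(\Phi(t))\otimes1\big)J\lambda_\G(q).
$$
Put $f=\sum_th(t)a_t$, so that $\eta_x(f)=h$. By~\eqref{eq:lower} and the injectivity of $\Phi$ on $\Gxx$,
\[
\|h\|_e\le\|f\|_r=\|J\lambda_\G(f)\|\le\Big\|\sum_th(t)\lambda_\Gamma(\Phi(t))\Big\|=\|h\|_r.\qedhere
\]
\end{proof}

\end{document}
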